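\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb{A}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\pia}{\pi_1^{\A^1}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
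\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\PGL}{\mathbf{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nontrivial $\A^1$-$h$-cobordisms with fundamental group $\Gm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $h$-cobordism theorem fails in $\A^1$-homotopy theory
even for varieties with the smallest possible fundamental group.
In every dimension~$n \ge 4$ we construct an $\A^1$-$h$-cobordism between non-isomorphic smooth projective varieties
with $\A^1$-fundamental group~$\Gm$.
The bound on~$n$ is sharp, and a single $h$-cobordism class of such varieties can have arbitrarily many moduli.
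\end{abstract}

\maketitle

\section{Introduction}

Let~$\kk$ be a field of characteristic zero.
Following Asok and Morel~\cite{AM}, an {\sf $\A^1$-$h$-cobordism} between smooth proper varieties~$X_0$ and~$X_1$
is a smooth variety~$\cX$ with a proper surjective morphism~$f \colon \cX \to \A^1$ such that
\begin{itemize}
\item
$f^{-1}(0) \cong X_0$ and~$f^{-1}(1) \cong X_1$, and
\item
the embeddings of these two fibers into~$\cX$ are $\A^1$-weak equivalences.
\end{itemize}
It is {\sf trivial} if~$\cX \cong X_0 \times \A^1$ over~$\A^1$.

This notion underlies the program of~\cite{AM} for classifying varieties along the lines of surgery theory.
In topology the first step of such a classification is Smale's theorem:
an $h$-cobordism between simply connected manifolds of dimension at least~$5$ is trivial.
Asok and Morel observed that the literal translation of this theorem is vacuous.
Indeed, an $\A^1$-connected smooth variety satisfies
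\begin{equation}
\label{eq:pic}
\Pic(X) \cong \Hom(\pia(X), \Gm),
\end{equation}
so it is never $\A^1$-simply connected if it is projective of positive dimension.
They raised the problem of understanding how triviality of $h$-cobordisms depends on minimality properties of the homotopy type,
and on the fundamental group in particular, see the introduction and the end of~\S5 in~\cite{AM}.

By~\eqref{eq:pic}, the role of the trivial group passes to~$\Gm$, the fundamental group of~$\P^n$ for~$n \ge 2$.
So the form of the problem that corresponds to Smale's theorem is the following.
\begin{quote}
\emph{Is every $\A^1$-$h$-cobordism between $\A^1$-connected smooth projective varieties
with $\A^1$-fundamental group~$\Gm$ trivial?}
\end{quote}
The nontrivial $h$-cobordisms constructed in~\cite{AM} and~\cite{AKW} come from projective bundles and blowups.
They have Picard number at least~$2$, and so say nothing about this question.
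We show that the answer is negative.

\begin{theorem}
\label{thm:main}
For every~$n \ge 4$ there is a smooth projective morphism~$f \colon \cX \to \A^1$ of relative dimension~$n$ such that
\begin{itemize}
\item
$f$ is an $\A^1$-$h$-cobordism between~$X_0 = f^{-1}(0)$ and~$X_1 = f^{-1}(1)$,
\item
$X_0$ and~$X_1$ are $\A^1$-connected Fano varieties with~$\pia(X_0) \cong \pia(X_1) \cong \Gm$, and
\item
$X_0$ and~$X_1$ are not isomorphic, even over the algebraic closure of~$\kk$.
\end{itemize}
\end{theorem}

Over an algebraically closed field there are no such pairs for~$n \le 3$, see Proposition~\ref{prop:low}.
The second theorem shows that one $h$-cobordism class may even contain continuous families, starting again from dimension~$4$.

\begin{theorem}
\label{thm:moduli}
Let~$\kk$ be algebraically closed and let~$a \ge 3$.
There is a smooth projective family of varieties of dimension~$4a - 8$ over an affine space such that
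\begin{itemize}
\item
every fiber is $\A^1$-connected, has $\A^1$-fundamental group~$\Gm$,
and is joined to the fiber over the origin by an $\A^1$-$h$-cobordism, and
\item
the fibers isomorphic to any given one are parameterized by a constructible subset of codimension at least~$a^2 - 2a - 1$.
\end{itemize}
\end{theorem}

Our examples are smooth $\Gm$-equivariant degenerations of linear sections of~$\Gr(2,N)$ and~$\OGr(2,N)$.
That Fano varieties of Picard number~$1$ can jump in smooth families is well known.
For instance, Pasquier and Perrin~\cite{PP} found a smooth degeneration of~$\OGr(2,7)$,
and Kuznetsov~\cite{K23} described it by degenerating an extension of vector bundles to a direct sum;
for hyperplane sections of adjoint varieties see~\cite{PZ,BM}.
The relation between $\Gm$-actions and $\A^1$-homotopy types was studied by Totaro~\cite{T},
who proved that the embedding of an attracting set into its smooth basin becomes a weak equivalence after a suitable suspension.

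Both theorems rest on a criterion (Proposition~\ref{prop:criterion}) that needs no suspension
and applies to the general fiber as well as to the central one.
To prove it we pass to the punctured affine cones over the fibers.
Unlike the fibers themselves, these cones can be $\A^1$-simply connected, and then the Whitehead theorem is available.

\section{The key criterion}

By a {\sf special degeneration} we mean a smooth projective morphism~$f \colon \cX \to \A^1$ with geometrically connected fibers,
together with a $\Gm$-action on~$\cX$ such that~$f(s \cdot x) = sf(x)$.
We fix such a degeneration and a line bundle~$\cL$ on~$\cX$, and denote by~$\cT \to \cX$
the $\Gm$-torsor obtained by removing the zero section from~$\cL^{-1}$.
For~$t \in \kk$ we write~$X_t \subset \cX$ and~$T_t \subset \cT$ for the fibers over~$t$.

The fixed locus of~$\Gm$ lies in~$X_0$; let~$F_0, \dots, F_r$ be its connected components.
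Since~$f$ is proper, the limit~$\lim_{s \to 0} s \cdot x$ exists for every~$x \in \cX$.
Let~$\cS_i \subset \cX$ be the set of points whose limit lies in~$F_i$, and let~$p_i \colon \cS_i \to F_i$ be the limit map.

\begin{lemma}
\label{lem:strata}
The~$\cS_i$ are smooth and locally closed,
and they can be numbered so that each union~$\cS_0 \cup \dots \cup \cS_i$ is open.
Zariski locally over~$F_i$, the morphism
\begin{equation*}
(p_i,f) \colon \cS_i \to F_i \times \A^1
\end{equation*}
is isomorphic to a projection~$F_i \times \A^1 \times \A^{d_i} \to F_i \times \A^1$.
\end{lemma}

\begin{proof}
We use the theorem of Bia{\l}ynicki-Birula~\cite{BB}, see~\cite{He} for an arbitrary field.
It says that~$\cS_i$ is smooth and locally closed,
and that over a small affine open subset~$\Spec R \subset F_i$ it has the form~$\Spec R[x_0,\dots,x_{d_i}]$,
where the variables are homogeneous of positive degree.
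Moreover, at a fixed point the tangent space to the fiber of~$p_i$ is the positive weight part of the tangent space to~$\cX$.
The numbering is given by the weights of an equivariant ample line bundle along the~$F_i$.

The function~$f$ is homogeneous of degree~$1$, so it is an $R$-linear form in the variables of degree~$1$.
Its coefficients have no common zero, because~$f$ is smooth.
After shrinking~$\Spec R$ we can therefore take~$f$ as one of the variables.
\end{proof}

Thus the fibers~$X_t$ and the total space~$\cX$ are all assembled from affine space fibrations over the same varieties~$F_i$.
We call~$F_0$ the {\sf source}.
The next lemma is a variant of Totaro's result mentioned above.

\begin{lemma}
\label{lem:stable}
For each~$t \in \kk$ the map~$\Sigma^\infty_{S^1}(T_t)_+ \to \Sigma^\infty_{S^1}\cT_+$
is an equivalence in the $S^1$-stable $\A^1$-homotopy category.
\end{lemma}

\begin{proof}
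Let~$\cT_i \subset \cT$ be the preimage of~$\cS_i$ and let~$\cN_i$ be its normal bundle.
By Lemma~\ref{lem:strata} the divisor~$T_t$ is transverse to~$\cT_i$.
Filter~$\cT$ by the open subsets~$\cT_0 \cup \dots \cup \cT_i$, and give~$T_t$ the induced filtration.
Homotopy purity~\cite[\S3, Theorem~2.23]{MV} is compatible with transverse base change,
so the maps on successive quotients are the natural maps of Thom spaces
\begin{equation}
\label{eq:thom}
\Thom(\cN_i\vert_{\cT_i \cap T_t}) \to \Thom(\cN_i).
\end{equation}
By induction on~$i$ it is enough to show that these are weak equivalences.

By Zariski descent this can be checked on the members of a finite open cover of~$F_i$ and on their intersections.
So assume that~$F_i$ is affine and~$\cS_i = F_i \times \A^1 \times \A^{d_i}$.
By Lindel's theorem~\cite{L}, both~$\cL\vert_{\cS_i}$ and the normal bundle of~$\cS_i$ are pulled back from~$F_i$,
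so after refining the cover they are trivial.
Then~\eqref{eq:thom} is an iterated $\P^1$-suspension of the embedding
\begin{equation*}
(F_i \times \{t\} \times \A^{d_i} \times \Gm)_+ \hookrightarrow (F_i \times \A^1 \times \A^{d_i} \times \Gm)_+,
\end{equation*}
which is a weak equivalence.
\end{proof}

To remove the suspension we need to control fundamental groups.
Recall from~\cite{M} that a Nisnevich sheaf of groups~$G$ is {\sf strongly $\A^1$-invariant}
if~$H^0(-,G)$ and~$H^1(-,G)$ are $\A^1$-invariant.
We say that a smooth variety~$U$ {\sf has no coverings}
if every Nisnevich torsor on~$U$ under such a sheaf is trivial.
This property depends only on the $\A^1$-homotopy type of~$U$, since~$H^1(U,G) = [U,BG]_{\A^1}$.
An $\A^1$-connected variety with no coverings is $\A^1$-simply connected,
because its universal covering is a torsor under the strongly $\A^1$-invariant sheaf~$\pia$, see~\cite[\S6.1 and~\S7.1]{M}.

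\begin{lemma}
\label{lem:coverings}
Let~$U$ be a smooth variety.
\begin{enumerate}
\item
Let~$Z \subset U$ be closed of codimension at least~$2$.
If~$U \setminus Z$ has no coverings, then neither has~$U$.
The converse holds if the codimension is at least~$3$.
\item
If~$q \colon U' \to U$ is an $\SL_2$-torsor and~$U'$ has no coverings, then neither has~$U$.
\item
For~$a \ge 3$ the punctured affine cone over~$\Gr(2,a)$ has no coverings.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Sections of a strongly $\A^1$-invariant sheaf~$G$ extend uniquely across closed subsets of codimension at least~$2$,
see~\cite[Lemma~2.8]{Ba}.
Hence the same is true for sections of a $G$-torsor, which gives the first claim.
The second holds because $G$-torsors extend across closed subsets of codimension at least~$3$, see~\cite[Corollary~4.12]{AD}.

(2)
The group~$\SL_2$ is an $\A^1$-bundle over~$\A^2 \setminus 0$, so for any smooth~$W$ we have
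\begin{equation*}
G(W \times \SL_2) = G(W \times (\A^2 \setminus 0)) = G(W \times \A^2) = G(W).
\end{equation*}
Hence for a $G$-torsor~$P$ on~$U$ the map~$P \to q_*q^*P$ is an isomorphism, as one checks locally.
In particular, a section of~$q^*P$ descends to~$U$.

(3)
For~$a = 3$ the cone is~$\A^3 \setminus 0$.
For~$a \ge 4$ it is the quotient by~$\SL_2$ of the variety of $2 \times a$ matrices of rank~$2$,
whose complement in~$\A^{2a}$ has codimension~$a - 1 \ge 3$.
So~(1) and~(2) apply.
\end{proof}

\begin{proposition}
\label{prop:criterion}
Assume that each of~$X_0$ and~$X_1$ contains a curve~$\P^1_\kk$ on which~$\cL$ has degree~$1$,
and that one of the following holds:
\begin{enumerate}
\item[(a)]
$X_0$ and~$X_1$ are stably $\kk$-rational, and~$T_0$, $T_1$, $\cT$ have no coverings;
\item[(b)]
$\Pic(X_0) \cong \ZZ$, the source~$F_0$ is $\kk$-rational of positive dimension, and~$\cT\vert_{F_0}$ has no coverings.
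\end{enumerate}
Then~$f$ is an $\A^1$-$h$-cobordism, and~$X_0$ and~$X_1$ are $\A^1$-connected with $\A^1$-fundamental group~$\Gm$.
\end{proposition}

\begin{proof}
Throughout the proof~$t \in \{0,1\}$.
We first show that~(b) implies~(a).
Every nonzero effective divisor on~$X_0$ is ample, so it meets~$F_0$.
Hence~$X_0 \setminus \cS_0$ has codimension at least~$2$ in~$X_0$.
By Lemma~\ref{lem:strata} the codimension of~$\cS_i \cap X_t$ in~$X_t$ equals that of~$\cS_i$ in~$\cX$,
so the complement of~$\cS_0$ has codimension at least~$2$ in~$\cX$ and in~$X_1$ too.
The same lemma shows that~$\cS_0$ and~$\cS_0 \cap X_t$ are Zariski locally trivial affine space fibrations over~$F_0$.
In particular, $X_t$ is rational and~$\cL\vert_{\cS_0}$ is pulled back from~$F_0$.
It follows that~$\cT\vert_{\cS_0}$ and~$\cT\vert_{\cS_0 \cap X_t}$ are weakly equivalent to~$\cT\vert_{F_0}$,
and Lemma~\ref{lem:coverings}(1) gives~(a).

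Now assume~(a).
By~\cite[\S\S2.3--2.4]{AM} the stably rational smooth projective variety~$X_t$ is $\A^1$-chain connected:
for each finitely generated extension~$K/\kk$, any two $K$-points are joined by a chain of maps from~$\A^1_K$.
Such a map lifts to~$T_t$, with a prescribed lift of one point.
So every $K$-point of~$T_t$ is joined to a point over the given curve~$\P^1$.
The preimage of this curve is~$\A^2 \setminus 0$, hence~$T_t$ is $\A^1$-chain connected.
The same holds for~$\cT$, because the map~$s \mapsto s \cdot x$ extends to~$\A^1_K$ and joins any~$x \in \cX(K)$ to~$X_0$.
Thus~$T_t$ and~$\cT$ are $\A^1$-connected~\cite[\S2.2]{AM}.
Having no coverings, they are $\A^1$-simply connected.

The motivic Whitehead theorem says that a map of $\A^1$-simply connected spaces
which becomes an equivalence after applying~$\Sigma^\infty_{S^1}$ is a weak equivalence,
see~\cite[Theorem~4.2.2]{AFH} or~\cite[Theorem~5.2]{ABH}.
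By Lemma~\ref{lem:stable}, the embedding~$T_t \hookrightarrow \cT$ is therefore a weak equivalence.
It is equivariant for the structure group of the torsor,
and on homotopy quotients it induces the embedding~$X_t \hookrightarrow \cX$.
So the latter is a weak equivalence as well.
Finally, the $\Gm$-torsor~$T_t \to X_t$ has $\A^1$-simply connected total space,
so it is the universal covering and~$\pia(X_t) \cong \Gm$, see~\cite[\S7.1]{M}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let~$V$ be a vector space of dimension~$N \ge 6$.
We work in one of two settings:
\begin{itemize}
\item
$Y = \Gr(2,V)$, $\fg = \fgl(V)$, and~$c \in \{3,4\}$;
\item
$N$ is odd, $Y = \OGr(2,V)$ for a split nondegenerate quadratic form, $\fg = \fso(V)$, and~$c = 1$.
\end{itemize}
In both cases~$H^0(Y,\cO(1)) = \wedge^2V^\vee$.
The Lie algebra~$\fh \coloneqq \fg \oplus \fgl_c$ acts on the space
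\begin{equation*}
\Lambda \coloneqq \wedge^2V^\vee \otimes \kk^c
\end{equation*}
of $c$-tuples of skew forms.
For~$\omega \in \Lambda$ let~$X_\omega \subset Y$ be the zero locus.
We call~$\omega$ {\sf regular} if~$X_\omega$ is smooth of codimension~$c$.
In this case~$X_\omega$ is a Fano variety of dimension at least~$4$,
and~$\cO(1)$ generates its Picard group by the Lefschetz theorem.
For~$Y = \Gr(2,V)$, differentiating the equations shows that regularity fails at a geometric point~$U \in X_\omega$
exactly when~$U$ lies in the kernel of a nontrivial linear combination of the components of~$\omega$.

\begin{lemma}
\label{lem:orbit}
Let~$\kk$ be algebraically closed.
Let~$B \subset \Lambda$ be a reduced locally closed subvariety of regular tuples
such that the varieties~$X_\omega$, $\omega \in B$, are pairwise isomorphic.
Then the tangent space to~$B$ at any point~$\omega$ is contained in~$\fh \cdot \omega$.
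\end{lemma}

\begin{proof}
Locally over~$B$, embed the family into a fixed projective space by the complete linear system of~$\cO(1)$.
Any isomorphism of fibers preserves~$\cO(1)$, so~$B$ maps into a single orbit of the projective linear group in the Hilbert scheme.
The orbit is locally closed and the orbit map is smooth.
Hence every tangent vector~$\eta$ to~$B$ at~$\omega$ gives a trivial first order deformation of~$X = X_\omega$.
The class of this deformation is the image of~$\eta\vert_X$ under the connecting map of the sequence
\begin{equation*}
0 \to \Theta_X \to \Theta_Y\vert_X \to \cO_X(1)^{\oplus c} \to 0,
\end{equation*}
where~$\Theta$ denotes the tangent bundle.
So~$\eta\vert_X$ comes from~$H^0(X,\Theta_Y\vert_X)$.

We claim that
\begin{equation}
\label{eq:bott}
H^j(Y,\Theta_Y(-j)) = 0
\qquad\text{for~$1 \le j \le c$.}
\end{equation}
For~$Y = \Gr(2,V)$ the highest weight of~$\Theta_Y(-j)$, shifted by~$\rho = (N,\dots,1)$, is
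\begin{equation*}
(N + 1 - j,\ N - 1 - j;\ N - 2, \dots, 2, 0).
\end{equation*}
It has a repeated entry for~$1 \le j \le N - 2$, so the bundle is acyclic by Bott's theorem.
For~$Y = \OGr(2,V)$ consider the twisted contact sequence
\begin{equation*}
0 \to \cD(-1) \to \Theta_Y(-1) \to \cO_Y \to 0.
\end{equation*}
The bundle~$\cD(-1)$ is irreducible, and its highest weight~$\varepsilon_3 - \varepsilon_2$ is the negative of a simple root.
So its only cohomology is a one-dimensional~$H^1$.
Hence~$h^1(\Theta_Y(-1)) = h^0(\Theta_Y(-1))$, and the latter vanishes by~\cite{W}, as~$Y$ is not a projective space.

By~\eqref{eq:bott} and the Koszul resolution, the composition~$\fg \twoheadrightarrow H^0(Y,\Theta_Y) \to H^0(X,\Theta_Y\vert_X)$ is surjective.
So, modulo~$\fg \cdot \omega$, the components of~$\eta$ vanish on~$X$.
By the Koszul resolution again, they are then linear combinations of the components of~$\omega$.
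\end{proof}

Suppose now that~$\Gm$ acts on~$\kk^c$ and on~$V$, preserving the quadratic form in the second setting.
We denote the weight spaces of the induced actions by~$\Lambda_i$ and~$\fh_i$.

\begin{lemma}
\label{lem:family}
Let~$\omega \in \Lambda_0$ be regular and let~$\eta \in \Lambda_1$.
Then
\begin{equation*}
\cX \coloneqq \{ (U,t) \in Y \times \A^1 \mid U \in X_{\omega + t\eta} \}
\end{equation*}
is a special degeneration.
If~$\eta \notin \fh_1 \cdot \omega$, then its fibers over~$0$ and~$1$ are not isomorphic over~$\bar\kk$.
\end{lemma}

\begin{proof}
The action is~$s \cdot (U,t) = (sU,st)$.
The set of~$t$ for which~$\omega + t\eta$ is not regular is closed, $\Gm$-invariant, and does not contain~$0$, so it is empty.
If the fibers over~$0$ and~$1$ are isomorphic, then all the fibers are.
Lemma~\ref{lem:orbit} then gives~$\eta \in \fh \cdot \omega$, and taking components of weight~$1$ we get~$\eta \in \fh_1 \cdot \omega$.
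\end{proof}

For each~$n \ge 4$ it remains to find a regular~$\omega \in \Lambda_0$ with~$\dim X_\omega = n$
and an element~$\eta \in \Lambda_1 \setminus \fh_1 \cdot \omega$
such that Proposition~\ref{prop:criterion} applies with~$\cL = \cO(1)$.
The locus in~$X_\omega$ where regularity fails is projective and invariant under any torus that fixes~$\omega$.
So it is enough to check regularity at the fixed points of such a torus.

\subsection*{Dimensions $n = 4a - 8$ and $n = 4a - 7$, where $a \ge 3$}

Let~$V = V_1 \oplus V_2$ with both summands of dimension~$a$.
Take~$Y = \Gr(2,V)$, and~$c = 4$ or~$c = 3$, respectively.
Let~$\Gm$ act on~$V_1^\vee$, $V_2^\vee$, and~$\kk^c$ with weights~$1$, $0$, and~$-1$.
Then
\begin{equation*}
\Lambda_0 = (V_1^\vee \otimes V_2^\vee)^{\oplus c},
\qquad
\Lambda_1 = (\wedge^2V_1^\vee)^{\oplus c},
\qquad
\fh_1 = \Hom(V_1,V_2).
\end{equation*}
Choosing bases, we view~$\omega \in \Lambda_0$ as a tuple~$(\beta_1,\dots,\beta_c)$ of $a \times a$ matrices.
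For~$c = 4$ we take general matrices, and for~$c = 3$ general \emph{symmetric} matrices.

The fixed points of~$\Gm$ are the planes in~$V_1$, the planes in~$V_2$, and the planes~$\langle v_1,v_2 \rangle$ with~$v_i \in V_i$.
Corank at least~$2$ is a condition of codimension~$4$ on matrices, and of codimension~$3$ on symmetric matrices.
So every nontrivial combination of the~$\beta_j$ has corank at most~$1$,
which gives regularity at the points of the first two kinds.
For~$c = 4$, regularity at the points of the third kind follows from Bertini's theorem on~$\P(V_1) \times \P(V_2)$.
For~$c = 3$, failure of regularity at~$\langle v_1,v_2 \rangle$ would mean that both~$v_1$ and~$v_2$ span the kernel of one symmetric matrix of the net.
They would then define a point of~$\P^{a-1}$ at which the three quadrics~$\beta_j$ meet non-transversely, again contradicting Bertini's theorem.

For~$c = 4$ we have~$\dim(\fh_1 \cdot \omega) \le a^2 < 2a(a-1) = \dim \Lambda_1$.
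For~$c = 3$ the identity matrix in~$\fh_1$ annihilates~$\omega$, because the~$\beta_j$ are symmetric, so
\begin{equation*}
\dim(\fh_1 \cdot \omega) \le a^2 - 1 < \tfrac32 a(a-1) = \dim \Lambda_1.
\end{equation*}
Thus in both cases there is an~$\eta \in \Lambda_1 \setminus \fh_1 \cdot \omega$.

For any~$\eta \in \Lambda_1$, all the fibers of~$\cX$ contain~$\Gr(2,V_2)$, hence a line.
The central fiber also contains~$\Gr(2,V_1)$.
So a general plane~$U \in X_\omega$ projects injectively to~$V_1$, and its projection is the limit of~$sU$ as~$s \to 0$.
Therefore the source is~$\Gr(2,V_1)$, and condition~(b) holds by Lemma~\ref{lem:coverings}(3).

\subsection*{Dimensions $n = 4m - 6$, where $m \ge 3$}

Let~$V$ have a basis~$e_{-m},\dots,e_m$, with the symmetric form~$(e_i,e_j) = \delta_{i,-j}$.
Take~$Y = \OGr(2,V)$ and~$c = 1$.
Let~$V_+$ and~$V_-$ be spanned by the~$e_i$ with~$i > 0$ and~$i < 0$, respectively.
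Let~$\Gm$ act on~$V_\pm$ with weight~$\pm 1$, and trivially on~$e_0$ and on~$\kk^c$.
Define a skew form by
\begin{equation*}
\omega(e_i,e_j) = x_i\delta_{i,-j},
\qquad\text{where~$x_0 = 0$ and~$x_i = -x_{-i} = m - i$ for~$1 \le i \le m$.}
\end{equation*}
It is fixed by the diagonal torus of the orthogonal group,
whose fixed points on~$Y$ are the planes~$\langle e_i,e_j \rangle$ with~$i,j \ne 0$ and~$i \ne \pm j$.
At such a point, the derivative of~$\omega$ along the tangent vector~$e_i \mapsto e_{-j}$, $e_j \mapsto -e_{-i}$
equals~$-x_i - x_j \ne 0$.
So~$\omega$ is regular.

Under the identification~$\wedge^2V^\vee \cong \wedge^2V \cong \fso(V)$, the form~$\omega$ is a semisimple element.
Since~$x_m = 0$, it commutes with the short root vector
\begin{equation*}
\eta \coloneqq e_m \wedge e_0 \in \Lambda_1.
\end{equation*}
The kernel and the image of~$\mathrm{ad}(\omega)$ meet trivially, so~$\eta \notin \fh_1 \cdot \omega$.

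All the fibers of~$\cX$ contain both~$\Gr(2,V_+)$ and~$\Gr(2,V_-)$, hence they contain lines.
As in the previous case, the source is~$\Gr(2,V_-) \cong \Gr(2,m)$, and condition~(b) holds.

\subsection*{Dimensions $n = 4m - 5$, where $m \ge 3$}

Let~$V = \Sym^{2m}(\kk^2)$, so that~$N = 2m + 1 \ge 7$.
Take~$Y = \Gr(2,V)$ and~$c = 3$.
We identify~$\kk^c$ with~$\fsl_2^\vee$, and let~$\omega$ be the embedding
\begin{equation*}
\fsl_2 \hookrightarrow \fso(V) \cong \wedge^2V^\vee \cong \bigoplus_{j=1}^m \Sym^{4j-2}(\kk^2).
\end{equation*}
This is a $\PGL_2$-invariant element of~$\Lambda$, and we take for~$\Gm$ a maximal torus of~$\PGL_2$.
Every nonzero element of~$\fsl_2$ has a one-dimensional kernel on~$V$, so~$\omega$ is regular.

The subspaces of weights~$0$, $1$, $2$ in~$\wedge^2V^\vee$ have dimensions~$m$, $m$, $m - 1$, so~$\dim \Lambda_1 = 3m - 1$.
On the other hand, $\dim \fh_1 = 2m + 2$, and the raising operator of~$\fsl_2$ gives a nonzero element of~$\fh_1$ that annihilates~$\omega$.
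Since~$2m + 1 < 3m - 1$, there is an~$\eta \in \Lambda_1 \setminus \fh_1 \cdot \omega$.

Here the source is a point, so we check condition~(a).
For every~$t$ the three components of~$\omega + t\eta$ have the following properties:
\begin{itemize}
\item
each nontrivial linear combination of them has a one-dimensional kernel, and
\item
they have no common kernel.
\end{itemize}
Indeed, both conditions on~$t$ are open and $\Gm$-invariant, and they hold at~$t = 0$.

Let~$\Sigma \subset V \times \A^1$ be the set of pairs~$(v,t)$ for which the three linear forms~$(\omega + t\eta)(v,-)$ are dependent.
By the first property its fibers~$\Sigma_t$ have dimension at most~$3$, hence codimension at least~$4$ in~$V$.
Consider the variety of frames
\begin{equation*}
\cR \coloneqq \{ (v,w,t) \in V \times V \times \A^1 \mid v \wedge w \ne 0,\ (\omega + t\eta)(v,w) = 0 \}.
\end{equation*}
It is a $\GL_2$-torsor over~$\cX$ and an $\SL_2$-torsor over~$\cT$.
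In particular, its fibers~$R_t$ are smooth and irreducible of dimension~$2N - 3$.

The part of~$\cR$ where~$(v,t) \notin \Sigma$ is obtained from a vector bundle of rank~$N - 3$ over~$(V \times \A^1) \setminus \Sigma$
by removing the line subbundle spanned by~$v$, which has codimension~$N - 4 \ge 3$.
By Lemma~\ref{lem:coverings}(1), applied twice, this part has no coverings, and the same is true of its fibers over~$\A^1$.
By the second property, the remaining part of~$R_t$ has dimension at most~$3 + (N - 1)$, hence codimension at least~$N - 5 \ge 2$.
So~$\cR$ and~$R_t$ have no coverings, and by Lemma~\ref{lem:coverings}(2) neither have~$\cT$ and~$T_t$.

The same description shows that~$R_t$ is rational, so~$X_t$ is stably rational.
Finally, for a $\kk$-point~$v \notin \Sigma_t$ the planes~$U \in X_t$ containing~$v$ form a linear space~$\P^{N-5}$, so~$X_t$ contains a line.
Thus Proposition~\ref{prop:criterion} applies.

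The three constructions cover all~$n \ge 4$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:moduli}}

We use the first construction of Section~\ref{sec:main} with~$c = 4$,
and consider the family of varieties~$X_{\omega + \eta}$ over the affine space~$\Lambda_1$ of dimension~$2a(a-1)$.
The hypotheses of Proposition~\ref{prop:criterion} were verified there for every~$\eta \in \Lambda_1$.
So the family is smooth and has the first property in the theorem.

Since~$\omega = (\beta_1,\dots,\beta_4)$ is general, we can choose bases so that~$\beta_1$ is the identity matrix, and assume that
\begin{itemize}
\item
the surface~$\{\det(\sum z_j\beta_j) = 0\} \subset \P^3$ of degree~$a$ is smooth,
\item
$\beta_2$, $\beta_3$, $\beta_4$ generate the matrix algebra, and
\item
$\tr(\beta_2\beta_3\beta_4) \ne \tr(\beta_4\beta_3\beta_2)$.
\end{itemize}
We have~$\fh = \fh_{-1} \oplus \fh_0 \oplus \fh_1$,
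where~$\fh_{-1} = \Hom(V_2,V_1)$ and~$\fh_0 = \fgl(V_1) \oplus \fgl(V_2) \oplus \fgl_4$.

\begin{lemma}
\label{lem:stabilizer}
The annihilator of~$\omega$ in~$\fh_{-1}$ is zero, and its annihilator in~$\fh_0$ consists of triples of scalars.
\end{lemma}

\begin{proof}
An element of~$\fh_{-1}$ that annihilates~$\omega$ amounts to a matrix~$S$ such that all the products~$S\beta_j$ are symmetric.
Taking~$j = 1$ we see that~$S$ is symmetric, hence
\begin{equation*}
S\beta_j = \beta_j^{\mathsf{T}}S.
\end{equation*}
The kernel of~$S$ is then invariant under all the~$\beta_j$, so~$S$ is zero or invertible.
In the second case the~$\beta_j$ are simultaneously conjugate to their transposes, which contradicts the assumption on traces.

If an element of~$\fh_0$ annihilates~$\omega$, its $\fgl_4$-component preserves the determinantal surface.
A smooth surface of degree~$a \ge 3$ in~$\P^3$ has a finite group of projective automorphisms, so this component is scalar.
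We can absorb it into the first component, and are left with matrices~$P$ and~$Q$ such that~$P\beta_j + \beta_jQ = 0$ for all~$j$.
Then~$Q = -P$, and~$P$ commutes with all the~$\beta_j$, so it is scalar.
\end{proof}

The set of~$\eta \in \Lambda_1$ for which~$X_{\omega + \eta}$ is isomorphic to a given variety is constructible,
since locally it is the preimage of an orbit in a Hilbert scheme.
Let~$B$ be a reduced locally closed subvariety of this set, and let~$\eta \in B$.
By Lemma~\ref{lem:orbit}, any tangent vector to~$B$ at~$\eta$ has the form
\begin{equation*}
(\xi_{-1} + \xi_0 + \xi_1) \cdot (\omega + \eta),
\qquad
\xi_i \in \fh_i.
\end{equation*}
It lies in~$\Lambda_1$, so its components of weights~$-1$ and~$0$ vanish:
\begin{equation*}
\xi_{-1} \cdot \omega = 0
\qquad\text{and}\qquad
\xi_0 \cdot \omega + \xi_{-1} \cdot \eta = 0.
\end{equation*}
By Lemma~\ref{lem:stabilizer}, $\xi_{-1} = 0$ and~$\xi_0$ acts on~$\Lambda_1$ by a scalar.
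Hence the tangent space to~$B$ is contained in~$\fh_1 \cdot \omega + \kk\eta$, and the codimension of~$B$ is at least
\begin{equation*}
2a(a-1) - (a^2 + 1) = a^2 - 2a - 1.
\end{equation*}
This proves Theorem~\ref{thm:moduli}.

\section{Complements}

In this section~$\kk$ is algebraically closed.
We first show that the bound~$n \ge 4$ in Theorem~\ref{thm:main} cannot be lowered.

\begin{proposition}
\label{prop:low}
Let~$X$ be an $\A^1$-connected smooth projective variety of dimension at most~$3$ with~$\pia(X) \cong \Gm$.
Then~$X \cong \P^2$ or~$X \cong \P^3$.
\end{proposition}

\begin{proof}
By~\eqref{eq:pic} we have~$\Pic(X) \cong \ZZ$,
and the universal covering~$T \to X$ is the torsor associated with the ample generator~$L$.
The variety~$X$ is rationally connected by~\cite[\S2.4]{AM}, so it is Fano.
It is not~$\P^1$, whose $\A^1$-fundamental group is nonabelian~\cite[\S7.3]{M}.
If it is a surface, it is~$\P^2$.

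Let~$X$ be a threefold and let~$\ell$ be a prime.
Denote by~$\cH^q$ the sheaf associated with~$H^q_{\text{\'et}}(-,\ZZ/\ell)$.
These sheaves are strictly $\A^1$-invariant, and their Zariski and Nisnevich cohomology agree.
Since~$T$ is $\A^1$-simply connected,
\begin{equation*}
H^0(T,\cH^3) = \cH^3(\kk) = 0
\qquad\text{and}\qquad
H^1(T,\cH^2) = 0.
\end{equation*}
In the Bloch--Ogus spectral sequence~\cite{BO} one has~$H^p(T,\cH^q) = 0$ for~$p > q$, so~$H^3_{\text{\'et}}(T,\ZZ/\ell) = 0$.
As~$H^1_{\text{\'et}}(X,\ZZ/\ell) = 0$, the Gysin sequence shows that~$H^3_{\text{\'et}}(X,\ZZ/\ell) = 0$
and that multiplication by~$L$ is injective on~$H^2_{\text{\'et}}(X,\ZZ/\ell)$.
The vanishing implies that~$b_3(X) = 0$ and that~$H^2_{\text{\'et}}(X,\ZZ/\ell)$ is generated by~$L$.
By Poincar\'e duality, $\ell$ does not divide~$L^3$.
This holds for every~$\ell$, so~$L^3 = 1$.

By Iskovskikh's classification~\cite{IP}, the Fano threefolds of Picard number~$1$ with~$b_3 = 0$
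are~$\P^3$, the quadric, the quintic del Pezzo threefold, and the prime Fano threefolds of genus~$12$.
For them~$L^3$ equals~$1$, $2$, $5$, and~$22$, respectively.
\end{proof}

Our criterion also applies to the degeneration of Pasquier and Perrin.
It shows that homogeneity is not an invariant of $h$-cobordism, even when the fundamental group is~$\Gm$.

\begin{corollary}
Over~$\mathbb{C}$, the variety~$\OGr(2,7)$ and the smooth non-homogeneous horospherical variety of type~$\mathrm{G}_2$ with Picard number~$1$
are $\A^1$-$h$-cobordant, and have $\A^1$-fundamental group~$\Gm$.
\end{corollary}

\begin{proof}
By~\cite[Theorem~1.1]{K23}, a smooth projective family over~$\A^1$ with these two fibers is obtained from~$\OGr(2,7) \times \A^1$ in two steps.
One blows up a subvariety of the central fiber, and then contracts the strict transform of that fiber onto a $5$-dimensional quadric.
The $\Gm$-action on the factor~$\A^1$ passes through both steps.
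So the family is a special degeneration, and its source is the quadric.

Let~$\cL$ be the relative hyperplane bundle; both fibers contain lines.
The punctured cone over the quadric is given by~$z^2 + \sum_{i=1}^3 x_iy_i = 0$.
Outside the subset~$\{x = 0\}$, which has codimension~$3$, it is an affine space fibration over~$\A^3 \setminus 0$.
By Lemma~\ref{lem:coverings}(1) it has no coverings, so condition~(b) of Proposition~\ref{prop:criterion} holds.
\end{proof}

\end{document}
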